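# Equivariant volumes from a single stable orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Della Vedova and Paoletti proved that the $\mu$-equivariant volume of an ample regular linearized line bundle is $(\dim V_\mu)^2$ times the volume of the symplectic quotient. We give a short proof. An equivariant linear map between the fibres of two bundles at one stable point extends, after a twist, to a global equivariant map. Applied to an isomorphism and to its inverse, this bounds the multiplicity of $V_\mu$ on both sides by the Hilbert function of the quotient. The proof uses no index theorem, kernel asymptotics, slice theorem, or finiteness theorem for covariants.

## 1. The theorem

Let a compact connected Lie group $G$ act holomorphically on a connected complex projective manifold $M$, and let $L$ be an ample $G$-linearized line bundle. The actions extend to algebraic actions of the complexification $\Gamma=G^{\mathbb C}$. Put $d=\dim_{\mathbb C}M-\dim G$.

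Let $V_\mu$ be the irreducible representation with highest weight $\mu$. A subscript $\mu$ denotes the corresponding isotypic component. The equivariant volume is
$$
\operatorname{vol}_\mu(L)=\limsup_{k\to\infty}\frac{d!}{k^d}\dim H^0(M,L^k)_\mu .
$$

A point $p$ is *semistable* if $s(p)\ne0$ for some invariant section $s$ of a positive power of $L$. It is *stable* if, in addition, its stabilizer $\Gamma_p$ is finite and $s$ can be chosen so that $\Gamma p$ is closed in the affine open set $M_s=\{s\neq0\}$. The bundle $L$ is *regular* if $M^{s}=M^{ss}\ne\emptyset$.

Fix a $G$-invariant Hermitian metric on $L$ whose Chern connection $\nabla$ has curvature $-2\pi i\Omega$, with $\Omega$ Kähler. Let $\Phi$ be the moment map and put $P=\Phi^{-1}(0)$. By the definition of $\Phi$, an element $\xi\in\mathfrak g$ acts on sections of $L^k$ by $\nabla_{\xi_M}+2\pi i k\Phi^\xi$, up to sign conventions. Hence
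$$
\nabla_{\xi_M}s=0\ \text{ along }P\qquad\text{for every invariant section }s\text{ of }L^k. \tag{1}
$$

If $L$ is regular, then $M_0=P/G$ is a compact Kähler orbifold of dimension $d$, and its Kähler form $\Omega_0$ pulls back to $\Omega|_P$. Put
$$
\operatorname{vol}(M_0)=\int_{M_0}\Omega_0^d>0 .
$$
As in [DP], this is the ordinary integral over the smooth part, with no division by the order of the generic stabilizer.

**Theorem 1** (Della Vedova–Paoletti [DP, Theorem 3.1]). *Suppose that $L$ is ample and regular, and that the stabilizer in $G$ of a general point of $P$ is a central subgroup $K$. Then $K$ is finite, acts trivially on $M$, and acts on $L$ by a character $\chi$. Let $\mu_K$ be the character by which $K$ acts on $V_\mu$.*

*(a) If $\chi^k\ne\mu_K$, then $H^0(M,L^k)_\mu=0$.*

*(b) As $k\to\infty$ through the integers with $\chi^k=\mu_K$,*
$$
\dim H^0(M,L^k)_\mu=(\dim V_\mu)^2\operatorname{vol}(M_0)\,\frac{k^d}{d!}+O(k^{d-1}).
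$$

*Consequently, if $\mu_K$ is not a power of $\chi$, then $H^0(M,L^k)_\mu=0$ for every $k\geq 1$. If it is a power of $\chi$, that is, if $L$ and $\mu$ are numerically compatible, then*
$$
\operatorname{vol}_\mu(L)=(\dim V_\mu)^2\operatorname{vol}(M_0)>0 .
$$

## 2. Earlier proofs, and what is new

There are three established approaches to formulas of this kind.

**Index theory.** The proof in [DP], which also appears in [DP0, §2], starts from Meinrenken's theorem that quantization commutes with reduction [Me]. It describes the reduction at $\mu$ by a symplectic normal form, and then extracts the leading term of Kawasaki's orbifold Riemann–Roch formula.

**Kernel asymptotics.** Paoletti [Pa1] treats generically free actions through the microlocal theory of the Szegő kernel. Ma and Zhang [MZ] develop Bergman kernel expansions that also cover orbifold quotients.

**Modules of covariants.** The algebraic approach goes back to Howe [Ho] for finite groups, and to Brion–Dixmier [BD] and Brion [Br] for reductive groups. For its geometric form, on the quotient variety, see Sjamaar [Sj] and the introduction of [Pa2]. This is the simplest earlier route that I know. Once the quotient is constructed, it has three steps:

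1. Show that the covariants form a finitely generated module over the invariants, or are the sections of a coherent sheaf on the quotient.
2. Compute the generic rank in each residue class of degrees, usually by Luna's slice theorem or by descent.
3. Apply the Hilbert–Serre theorem to that module, or asymptotic Riemann–Roch to that sheaf.

One must then identify the degree of the quotient with its symplectic volume.

**What is new.** The contribution of this note is the proof. Lemma 2, a statement about one orbit, replaces all three steps above. It is symmetric in the two bundles being compared, so it gives the upper bound as well as the lower bound. No module or sheaf on the quotient is constructed, and no section is extended from $M^{ss}$ in a prescribed degree. The only asymptotic input is the definition of the degree of a projective variety. Lemma 3 identifies that degree with the symplectic volume, so the case $\mu=0$ is proved here too.

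The individual devices are classical. Extending from a closed orbit and averaging is standard in invariant theory; it underlies Kempf's descent lemma [DN], for example. Comparison by generically injective maps is familiar from the theory of Hilbert polynomials. Lemma 3 is the usual Chern–Weil argument.

The proof of Theorem 1 is complete at the end of §4. Section 5 gives further consequences of Lemma 2.

## 3. The two descriptions of the quotient

All bundles below are algebraic and $\Gamma$-equivariant. For such a bundle $E$, write
$$
h^G(E)=\dim H^0(M,E)^G .
$$
Since $G$ is Zariski dense in $\Gamma$, the two groups have the same invariant sections.

We use two textbook facts. They construct the quotient and identify its two descriptions, and are already part of the setting of the theorem in [DP].

**(A) The algebraic quotient** [MFK, Chapter 1]. Suppose $M^s\neq\emptyset$. For sufficiently divisible $q$, the ring $\bigoplus_m H^0(M,L^{qm})^G$ is generated in degree $m=1$. A basis $(s_j)$ of $H^0(M,L^q)^G$ defines a morphism $f$ from $M^{ss}$ onto a projective variety $Y$ with this homogeneous coordinate ring. The fibre of $f$ through a stable point is its orbit, so $\dim Y=d$.

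Fix such a $q$. By the definition of degree,
$$
h^G(L^{qm})=\deg Y\cdot\frac{m^d}{d!}+O(m^{d-1}). \tag{2}
$$

**(B) The Kempf–Ness correspondence** ([KN], [Ki, §§7–8]; for arbitrary invariant metrics, [Sj, §§1–2]). If $L$ is regular, then $M^{ss}=\Gamma P$, and $f|_P$ induces an isomorphism of complex spaces $M_0\to Y$. Moreover, $\Gamma_p=G_p$ for $p\in P$.

For completeness, here is the usual argument for the last assertion. Write an element of $\Gamma_p$ as $g\exp(i\xi)$ with $g\in G$ and $\xi\in\mathfrak g$. The function $t\mapsto\Phi^\xi(\exp(it\xi)p)$ vanishes at $t=0$ and $t=1$, and its derivative is $|\xi_M|^2$ up to a fixed sign. Thus $\xi_M(p)=0$, and $\xi=0$ because $\Gamma_p$ is finite.

## 4. The proof

**Lemma 2.** *Let $p$ be a stable point, let $E,F$ be equivariant vector bundles on $M$, and let $\varphi:E_p\to F_p$ be a $\Gamma_p$-equivariant linear map. Then there are a positive multiple $a$ of $q$ and an equivariant bundle map*
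$$
\psi:E\to F\otimes L^a
$$
*such that $\psi_p=\varphi\otimes\ell$ for some nonzero $\ell\in L_p^a$. If $\varphi$ is injective, then*
$$
h^G(E\otimes N)\le h^G(F\otimes L^a\otimes N)
$$
*for every linearized line bundle $N$.*

*Proof.* Choose an invariant section $s$ such that $O=\Gamma p$ is closed in the affine set $M_s$. Replacing $s$ by $s^q$, we may assume that its degree is divisible by $q$.

The rule $\gamma p\mapsto\gamma\varphi\gamma^{-1}$ defines an invariant regular section $\varphi'$ of $\mathcal Hom(E,F)$ over $O\cong\Gamma/\Gamma_p$. Since $O$ is closed and $M_s$ is affine, $\varphi'$ extends to a section $\varphi''$ over $M_s$. For large $j$, the section $\varphi''\otimes s^j$ has no poles, so it extends to $M$ [Ha, Lemma II.5.14].

Let $\psi$ be the average of this extension over $G$. Its restriction to $O$ was already invariant, so averaging does not change it there. Thus $\psi_p=\varphi\otimes s(p)^j$.

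If $\varphi$ is injective, then $\psi$ is injective on the fibres over a nonempty Zariski open set, which is dense. Hence $\psi\otimes\mathrm{id}_N$ is injective on global sections. It carries invariant sections to invariant sections. ∎

**Lemma 3.** *If $L$ is regular, then $\deg Y=q^d\operatorname{vol}(M_0)$.*

*Proof.* Let $\omega$ be the Fubini–Study form representing the hyperplane class. On $M^{ss}$ we have
$$
f^*\omega-q\Omega=\frac{i}{2\pi}\partial\bar\partial\log\sum_j|s_j|^2=d\beta,
\qquad
\beta=\frac1{2\pi i}\,\frac{\sum_j\langle\nabla s_j,s_j\rangle}{\sum_j|s_j|^2}.
$$
The form $\beta$ is $G$-invariant. By (1), it vanishes on vectors tangent to the $G$-orbits in $P$. So $\beta|_P$ descends to a $1$-form $\beta_0$ on the compact orbifold $M_0$. By (B) and Stokes' theorem,
$$
\deg Y=\int_Y\omega^d=\int_{M_0}(q\Omega_0+d\beta_0)^d=q^d\int_{M_0}\Omega_0^d .\qquad ∎
$$

*Proof of Theorem 1.* Choose $p\in P$ with $G_p=K$. By (B), $p$ is stable and $\Gamma_p=K$, so $K$ is finite. The group $K$ fixes a dense subset of $P$, hence all of $P$. Being central, it fixes the dense set $\Gamma P=M^{ss}$, hence all of $M$. Since $M$ is connected, $K$ acts on every fibre of $L$ by the same character $\chi$. It therefore acts on $H^0(M,L^k)$ by $\chi^k$, which proves (a).

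For (b), put $v=\dim V_\mu$. It suffices to treat each residue class $k=r+qm$, $0\le r<q$, separately. Put $E=L^r\otimes V_\mu^*$. By Schur's lemma,
$$
\dim H^0(M,L^k)_\mu=v\cdot h^G(E\otimes L^{qm}). \tag{3}
$$

We have $\chi^q=1$, because $L^q$ has a nonzero invariant section. So the hypothesis $\chi^k=\mu_K$ says that $\Gamma_p=K$ acts trivially on $E_p$. Thus $E$ and the trivial bundle $\mathcal O_M^{\oplus v}$ have isomorphic fibres at $p$, as $\Gamma_p$-modules.

Apply Lemma 2 to such an isomorphism and to its inverse. We obtain multiples $a,b$ of $q$, independent of $m$, such that
$$
v\cdot h^G(L^{qm-a})\ \le\ h^G(E\otimes L^{qm})\ \le\ v\cdot h^G(L^{qm+b}).
$$
By (2) and Lemma 3, both outer terms equal
$$
v\operatorname{vol}(M_0)\,\frac{k^d}{d!}+O(k^{d-1}).
$$
With (3), this proves (b).

Finally, $\chi$ has finite order. So if $\mu_K$ is a power of $\chi$, then $\chi^k=\mu_K$ for infinitely many $k\ge1$, and the formula for $\operatorname{vol}_\mu(L)$ follows from (a) and (b). ∎

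## 5. Further consequences

Lemma 2 also handles arbitrary generic stabilizers, non-regular polarizations, and line bundles that are not ample. In this section $L$ is ample with $M^s\ne\emptyset$, and stability always refers to $L$. For an equivariant vector bundle $E$, put
$$
\rho(E)=\max_{x\in M^s}\dim (E_x)^{\Gamma_x}.
$$
The proof below shows that this maximum is attained at a general point.

Recall that $\mathrm{NS}^G(M)$ is the quotient of $\mathrm{Pic}^G(M)$ by the subgroup of homologically trivial linearized bundles, and that this subgroup is isomorphic to $\mathrm{Pic}^0(M)$ [DH, §2.3]. We write $\operatorname{vol}_Y$ for the ordinary volume function on the space $N^1(Y)_{\mathbb Q}$ of numerical classes. It is homogeneous of degree $d$ [La, §2.2].

**Theorem 4.**

*(i) With no assumption on the generic stabilizer,*
$$
\dim H^0(M,L^k)_\mu=\dim V_\mu\cdot\rho(L^k\otimes V_\mu^*)\cdot\frac{\deg Y}{q^d}\,\frac{k^d}{d!}+O(k^{d-1}).
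$$

*(ii) Suppose that $L$ is regular, that $d\ge1$, and that $M\setminus M^{ss}$ has codimension at least $2$. Then there is a linear map $\mathrm{NS}^G(M)_{\mathbb Q}\to N^1(Y)_{\mathbb Q}$, written $D\mapsto D_Y$, such that every linearized line bundle $D$ satisfies*
$$
\operatorname{vol}_\mu(D)=\dim V_\mu\cdot\max_{r\ge0}\rho(D^r\otimes V_\mu^*)\cdot\operatorname{vol}_Y(D_Y).
$$

*Proof.* Call a linearized line bundle $N$ *admissible* if $\Gamma_x$ acts trivially on $N_x$ for every $x\in M^s$. By (A), $L^q$ is admissible. Tensoring with an admissible bundle does not change $\rho$.

Fix $E$ and write $\rho=\rho(E)$. We claim that there are multiples $a,b$ of $q$ such that, for every admissible $N$,
$$
\rho\cdot h^G(N\otimes L^{-a})\le h^G(N\otimes E)\le\rho\cdot h^G(N\otimes L^{b}). \tag{4}
$$

Choose a stable point $p$ with $(E_p)^{\Gamma_p}\cong\mathbb C^\rho$. Lemma 2, applied to the inclusion $\mathbb C^\rho\to E_p$, gives the left inequality.

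Next apply Lemma 2 to the averaging projection $E_p\to\mathbb C^\rho$. This gives an equivariant map $\psi:E\to(L^b)^{\oplus\rho}$ that is surjective over a dense open set $U\subseteq M^s$. For $x\in U$, the finite group $\Gamma_x$ acts trivially on the target fibre. Hence $\psi_x$ maps $(E_x)^{\Gamma_x}$ onto that fibre, and it does so bijectively by the maximality of $\rho$.

The value at $x$ of an invariant section of $N\otimes E$ lies in $N_x\otimes(E_x)^{\Gamma_x}$. So an invariant section killed by $\psi$ vanishes on $U$, and therefore everywhere. This gives the right inequality in (4).

For (i), take $E=L^r\otimes V_\mu^*$ and $N=L^{qm}$ in (4), and use (2) and (3).

For (ii), note that the stabilizers of points of $M^{ss}$ have bounded order, since they are the fibres of a quasi-finite morphism of finite type. Take $q$ divisible by all these orders. Then $D^q$ is admissible for every $D$.

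Kempf's descent lemma [DN, Théorème 2.3] says that a linearized line bundle on $M^{ss}$, on whose fibres all stabilizers act trivially, is the pull-back of a unique line bundle on $Y$. Its invariant sections are the sections of that bundle. Thus $D^q|_{M^{ss}}=f^*D'$, where $D\mapsto D'$ is a homomorphism and $L'=\mathcal O_Y(1)$.

Put $D_Y=[D']/q$. Every homomorphism from the divisible group $\mathrm{Pic}^0(M)$ to the lattice $N^1(Y)$ is zero. So $D\mapsto D_Y$ defines a linear map on $\mathrm{NS}^G(M)_{\mathbb Q}$.

Sections on the manifold $M$ extend across subsets of codimension at least $2$. Hence, for each fixed integer $c$,
$$
h^G(D^{qm}\otimes L^{qc})=h^0\big(Y,(D')^m(c)\big)=h^0\big(Y,(D')^m\big)+O(m^{d-1}).
$$
For the second equality, restrict to a hyperplane section $Z$ of $Y$. Passing from $c-1$ to $c$ increases the dimension by at most $h^0(Z,(D')^m(c)|_Z)$, which is $O(m^{d-1})$ because $\dim Z=d-1$ [La, Example 1.2.33].

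Now take $E=D^r\otimes V_\mu^*$ and $N=D^{qm}$ in (4). We get
$$
\dim H^0(M,D^{r+qm})_\mu=\dim V_\mu\cdot\rho(D^r\otimes V_\mu^*)\cdot h^0\big(Y,(D')^m\big)+O(m^{d-1}).
$$
Divide by $(r+qm)^d/d!$, take the upper limit in $m$, and then take the maximum over $0\le r<q$. ∎

Under the hypotheses of (ii), the case $\mu=0$ reads
$$
\operatorname{vol}_0(D)=\operatorname{vol}_Y(D_Y).
$$
The ordinary volume satisfies
$$
|\operatorname{vol}_Y(\xi)-\operatorname{vol}_Y(\eta)|\le C\max(\|\xi\|,\|\eta\|)^{d-1}\|\xi-\eta\|
$$
on $N^1(Y)_{\mathbb Q}$ [La, Theorem 2.2.44]. Composing with the linear map $D\mapsto D_Y$ gives the same estimate for $\operatorname{vol}_0$. This is the continuity theorem [DP, Theorem 9.1].

If in addition $\Gamma$ acts generically freely, then (ii) gives $\operatorname{vol}_\mu(D)=(\dim V_\mu)^2\operatorname{vol}_0(D)$ for every $D$. The estimate of [DP, Theorem 9.2] follows in that case. The Fujita approximation theorem of [DP], and its numerical invariance theorem in full generality, are not treated here.
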